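\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Tk{{\mathcal T}}
\def\Sk{{\mathcal S}}
\def\Pk{{\mathcal P}}
\def\Ck{{\mathcal C}}
\def\Lk{{\mathcal L}}
\def\Uk{{\mathcal U}}
\def\Dk{{\mathcal D}}
\def\om{\omega}
\def\ep{\varepsilon}
\def\es{\emptyset}
\def\seq{\subseteq}
\def\id{{\rm id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Recognizability without finite local complexity]{Recognizability for tiling substitutions without finite local complexity}
\author{Claude}
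\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tile substitutions in Euclidean space with finitely many prototiles, whose copies may meet in infinitely many ways. Under finite local complexity, such a substitution is known to be invertible on its tiling space exactly when the space has no periodic tiling. We prove that this holds without finite local complexity, for every expansion map, with no assumption of primitivity and no regularity of the tile boundaries. The inverse is given by a local rule. The main step shows that local periods force finite local complexity in the directions which they span. If the tiles occur in infinitely many orientations, the result remains true in the plane and, under an irreducibility condition, in all dimensions. An example with twisted layers shows that some condition is needed in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

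The subject of this paper is the uniqueness of the hierarchy in a substitution tiling of $\R^d$. We start with finitely many {\em prototiles}, which are labeled compact sets, each equal to the closure of its interior. For the moment, a {\em tile} is a translate of a prototile. Let $\varphi$ be an expansive linear map. A {\em tile substitution} $\om$ cuts the $\varphi$-image of each prototile into tiles. Subsets of the patches $\om^n(T)$, where $T$ is a tile, are called {\em legal}, and the tilings of $\R^d$ which are limits of legal patches form a compact space $X_\om$. The substitution maps $X_\om$ onto itself, so the tiles of every tiling in $X_\om$ can be grouped into supertiles of all orders. One says that $\om$ is {\em recognizable}, or has the {\em unique composition property}, if $\om:X_\om\to X_\om$ is one-to-one. An obvious necessary condition is that $\om$ be {\em non-periodic}: no tiling in $X_\om$ is fixed by a non-zero translation.

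For primitive symbolic substitutions, the sufficiency of this condition is a theorem of Moss\'e \cite{Mosse}; see \cite{BKM,BSTY} for the non-primitive case. The results for tilings require {\em finite local complexity} (FLC), which means that there are finitely many legal patches of any given diameter, up to translation. Solomyak \cite{So} proved sufficiency for primitive FLC substitutions. Holton, Radin and Sadun \cite{HRS} found another proof, which also applies to a class of tilings, such as the pinwheel, having FLC only up to rigid motions. Cortez and Solomyak \cite[Theorem 4.1]{CS} removed primitivity, and Walton \cite{Walton} treated general FLC pattern spaces, including those which contain periodic elements.

However, FLC does not follow from the finiteness of the prototile set. Supertiles may slide along a common face by an amount which changes from one level to the next, as in the examples of Kenyon \cite{Kenyon}, Danzer \cite{Danzer}, and Frank and Robinson \cite{FR}. A general theory of such tilings has been developed in \cite{FS,FrRi,LS}. Where recognizability is needed in this setting, it is assumed or checked by hand. To our knowledge, it has remained open whether it follows from non-periodicity, even for primitive substitutions in the plane. We show that it does.

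\medskip

\noindent {\bf Theorem A.} {\em Let $\om$ be a tile substitution in $\R^d$ with finitely many prototiles up to translation. The following are equivalent:
\begin{enumerate}
\item[(i)] $\om$ is non-periodic;
\item[(ii)] $\om:X_\om\to X_\om$ is one-to-one;
\item[(iii)] there is $R>0$ with the following property: if $\Tk,\Sk\in X_\om$, and $\om(\Tk)$ and $\om(\Sk)$ have the same tiles meeting $B_R(0)$, then $\Tk$ and $\Sk$ have the same tiles containing $0$.
\end{enumerate}}

\medskip

The plan of the proof comes from \cite[Section 4]{CS}, which builds on \cite{HRS}. For a tile $T$, one considers the minimal patches $Q$ with $\om^n(T)\seq\om^n(Q)$. They form a family which increases with $n$, and recognizability follows if the family stabilizes. Two nearby members of it give a period of a supertile which is short relative to that supertile. Such periods are then excluded by locating, inside the supertile, a large piece of a primitive component.

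This argument uses FLC twice. It bounds the number of shapes of $Q$; here a compactness argument can take its place. More seriously, it is needed to pass from a short period of one supertile to a period of a whole tiling \cite[Lemma 3.2]{So}. Without FLC, new adjacencies keep appearing at higher levels, and any of them might destroy the period. To deal with this we introduce the subspace $V$ spanned by arbitrarily short periods, and consider only those pairs of neighboring tiles whose interiors meet a common translate of $V$. A volume count shows that there are finitely many such pairs up to sliding along $V$. An arithmetic argument then confines the amounts of sliding to a lattice. So FLC holds ``along $V$'', and this is enough to produce a period.

Next we allow the tiles to be images of the prototiles under rigid motions. By a {\em relative orientation} of a prototile $A$ we mean the linear part of a motion $g$ such that $\{A,gA\}$ is legal.

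\medskip

\noindent {\bf Theorem B.} {\em Let $\om$ be a tile substitution in $\R^d$ with finitely many prototiles up to rigid motions, in the sense of Definition~\ref{def-sub}. Then {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $d=2$;
\item[(b)] $\om$ is primitive, and no subspace other than $\{0\}$ and $\R^d$ is invariant under all relative orientations of a given prototile.
\end{enumerate}
In $\R^3$ there is a self-similar substitution with one prototile which is non-periodic and not recognizable.}

\medskip

{\bf Remarks.} 1. Cortez and Solomyak \cite{CS} asked whether an individual non-periodic tiling has a unique preimage, even if $X_\om$ contains periodic tilings. Under FLC the answer is positive \cite{Walton}. Without FLC it is negative (Example~\ref{ex-slide}), so Theorem A has no such pointwise version.

2. Small local symmetries and relative orientations already play a central role in \cite{HRS}. The point of (a) and (b) is that no form of FLC is assumed.

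\medskip

Section 2 sets up the framework and introduces local symmetries. In Section 3 we prove recognizability when there are no small local symmetries. Section 4 is the core of the paper and completes the proof of Theorem A. Rotations are treated in Section 5, and the examples are in Section 6.

\section{Preliminaries}

\subsection{Tiles and packings.}
Let $H$ be a closed subgroup of $O(d)$, and let $G$ be the group of motions $x\mapsto hx+t$, with $h\in H$ and $t\in\R^d$. Theorem A concerns the case $H=\{\id\}$, for which we write $G=\R^d$. Let $\varphi$ be a linear map whose eigenvalues have modulus greater than one, and such that $\varphi H\varphi^{-1}=H$. The quadratic form $\sum_{n\ge0}|\varphi^{-n}x|^2$ is $H$-invariant. Using it as our Euclidean structure, we may assume that
\begin{equation}\label{eq-exp}
|\varphi x|\ge\lambda|x|\ \ \mbox{for all } x\in\R^d,\ \ \mbox{where }\lambda>1.
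\end{equation}
Open balls are denoted by $B_r(x)$.

Fix non-empty compact sets $F_1,\ldots,F_\ell\subset\R^d$, each the closure of its interior, and finite subgroups $\Sigma_j\subset G$ preserving $F_j$. A {\em tile of type $j$} is a coset $g\Sigma_j$, labeled by $j$, and its {\em support} is $gF_j$. The trivial cosets are the {\em prototiles} $A_1,\ldots,A_\ell$. The group $\Sigma_j$ lists the motions which are regarded as leaving $A_j$ unchanged; it is trivial if $G=\R^d$. Words such as ``meets'' and ``covers'', applied to tiles, refer to their supports.

Two tiles {\em overlap} if their interiors intersect. A {\em packing} is a set of tiles, no two of which overlap. It is a {\em patch} if it is finite and non-empty, and a {\em tiling} if it covers $\R^d$. For a tile or a packing $P$ we write $\supp P$ for the set which it covers, and $P^\circ$ for the interior of this set. Note that the boundary of a tile is nowhere dense, and that if a tile meets an open set, then so does its interior. We fix $\eta,\gamma>0$ such that every tile contains a ball of radius $\eta$ and has diameter at most $\gamma$. In particular, packings are uniformly locally finite.

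We write $T_k\to T$ if $T_k=g_kT$ for large $k$, with $g_k\to\id$. Packings are closed subsets of the locally compact space of tiles, and we give them the Chabauty--Fell topology. Thus $P_k\to P$ if every tile of $P$ is a limit of tiles $T_k\in P_k$, and every limit point of a sequence $T_k\in P_k$ belongs to $P$. The space of packings is compact and metrizable, and the tilings form a closed subset. If $P_k\to P$ and every ball lies in $\supp P_k$ for large $k$, then $P$ is a tiling.

\subsection{Tile substitutions.}

\begin{definition}\label{def-sub}
A {\em tile substitution} with expansion $\varphi$ assigns to every tile $T$ a patch $\om(T)$, in such a way that
$$
\supp\om(T)=\varphi(\supp T)\quad\mbox{and}\quad \om(gT)=(\varphi g\varphi^{-1})\,\om(T)\ \ \mbox{for } g\in G.
$$
A patch is {\em legal} if it is contained in $\om^n(T)$ for some tile $T$ and some $n\ge0$. The {\em tiling space} $X_\om$ consists of the tilings which are limits of legal patches.
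\end{definition}

Here $\om$ acts on packings tile by tile, and this action is continuous. The space $X_\om$ is non-empty, compact and $G$-invariant.

\begin{lemma}\label{lem-onto}
We have $\om(X_\om)=X_\om$. The implications {\rm (iii)} $\Rightarrow$ {\rm (ii)} $\Rightarrow$ {\rm (i)} of Theorem A hold for every $G$.
\end{lemma}

\begin{proof}
Continuity gives $\om(X_\om)\seq X_\om$. Let $\Tk\in X_\om$ be the limit of patches $P_k\seq\om^{n_k}(T_k)$. Then $n_k\ge1$ for large $k$. Any limit point $\Sk$ of $\om^{n_k-1}(T_k)$ satisfies $\om(\Sk)\supseteq\Tk$. Hence $\Sk$ is a tiling in $X_\om$ and $\om(\Sk)=\Tk$.

Applying (iii) to all translates of two tilings gives (ii). Assume (ii), and suppose that $\Tk+v=\Tk\in X_\om$. Choose $n$ with $|\varphi^{-n}v|<\eta$, and $\Sk\in X_\om$ with $\om^n(\Sk)=\Tk$. By injectivity, $\Sk+\varphi^{-n}v=\Sk$. Every tile overlaps its translate by $\varphi^{-n}v$, so $v=0$.
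\end{proof}

\subsection{Primitive substitutions.}
Let $M(i,j)$ be the number of tiles of type $i$ in $\om(A_j)$. The substitution is {\em primitive} if a power of $M$ is strictly positive.

\begin{lemma}\label{lem-prim}
Let $\om$ be primitive, and let $P,P'$ be legal patches.
\begin{enumerate}
\item[(i)] If $U\seq\supp P$ is open and non-empty, then for all large $k$ there is $g\in G$ with $gP'\seq\om^k(P)$ and $\supp gP'\seq\varphi^kU$.
\item[(ii)] Every ball is covered by some legal patch containing $P'$.
\item[(iii)] The boundary of every tile has zero volume.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For some $k_1$, the patch $\om^{k_1}(P)$ has a tile $T$ inside $\varphi^{k_1}U$. For all large $k_2$, the patch $\om^{k_2}(T)$ has tiles of all types. It remains to recall that $P'\seq\om^{k_3}(T')$ for some $k_3$ and some tile $T'$.

(ii) Apply (i) to a ball $U$ whose closure lies in $P^\circ$. The distance from $\varphi^kU$ to the complement of $\supp\om^k(P)$ tends to infinity, so we can take $g^{-1}\om^k(P)$ with $k$ large.

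(iii) This is a standard argument, cf.\ \cite{Prag}. Let $\Delta=|\det\varphi|$, and let $Mr=\rho r$, with $r>0$, be the Perron--Frobenius eigenvector. Denote by $a_j$ and $b_j$ the volumes of the interior and of the boundary of $F_j$. We have $\sum_i a_iM(i,j)\le\Delta a_j$, hence $\rho\le\Delta$. By (i), there is $k$ such that each $\om^k(A_j)$ has tiles of all types in the interior of its support. The boundaries of the remaining tiles cover $\varphi^k\partial F_j$, so $\Delta^kb_j\le\sum_i b_i(M^k(i,j)-1)$. Multiplying by $r_j$ and summing, we get
$$
\Delta^k\langle b,r\rangle\le\rho^k\langle b,r\rangle-\Bigl(\sum_i b_i\Bigr)\Bigl(\sum_j r_j\Bigr).
$$
Therefore $b=0$.
\end{proof}

\subsection{Subdivisions and local symmetries.}
It will be convenient to subdivide without inflating. A {\em cell of order $n$} is a formal copy $\varphi^{-n}T$ of a tile $T$, with support $\varphi^{-n}(\supp T)$. The group $G$ acts on cells, with finite stabilizers, by $g(\varphi^{-n}T)=\varphi^{-n}((\varphi^ng\varphi^{-n})T)$. The {\em $n$-th subdivision} of a tile or a patch $P$ is
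$$
P^{(n)}=\varphi^{-n}\om^n(P).
$$
It has the same support as $P$, and $(gP)^{(n)}=gP^{(n)}$. Let $P^{(n)}(x)$ be the cell of $P^{(n)}$ whose interior contains $x$. This is a locally constant function, defined on a dense open subset of $P^\circ$. A statement holds for {\em generic} $x$ in an open set if it holds on a dense open subset of that set.

\begin{definition}
Let $U\seq\supp P$ be open and non-empty. A motion $g\in G$ is an {\em $n$-symmetry of $P$ on $U$} if
\begin{equation}\label{eq-sym}
P^{(n)}(gx)=gP^{(n)}(x)
\end{equation}
for generic $x\in U\cap g^{-1}U$. It is an {\em eventual symmetry} if it is an $n$-symmetry for some $n$. When $g$ is the translation by $v$, we call $v$ an {\em $n$-period}, or an {\em eventual period}. If $U$ is not mentioned, then $U=P^\circ$.
\end{definition}

We record four simple properties.

\begin{enumerate}
\item[(S1)] An $n$-symmetry on $U$ is an $(n+1)$-symmetry on $U$, and an $n$-symmetry on every smaller open set. The notion depends only on the tiles of $P$ which meet $U$.
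\item[(S2)] A motion $g$ is an $(n+k)$-symmetry of $P$ on $U$ if and only if $\varphi^kg\varphi^{-k}$ is an $n$-symmetry of $\om^k(P)$ on $\varphi^kU$. Conjugation by $f\in G$ takes the $n$-symmetries of $P$ on $U$ to those of $fP$ on $fU$.
\item[(S3)] The inverse of an $n$-symmetry on $U$ is another one. If $g_1,\ldots,g_m$ are $n$-symmetries on $U$, then $g=g_m\cdots g_1$ satisfies (\ref{eq-sym}) for generic $x$ such that $x,\,g_1x,\,g_2g_1x,\ldots,gx$ all lie in $U$.
\item[(S4)] For fixed $P$, $U$ and $n$, the identity is isolated among the $n$-symmetries.
\end{enumerate}

The first three follow directly from the definitions. For (S4), fix $x\in U$ at which the cell $c=P^{(n)}(x)$ is defined. If an $n$-symmetry $g$ is close to the identity, then $gx\in U$ and $P^{(n)}(gx)=c$. So $g$ belongs to the finite stabilizer of $c$.

Everything depends on whether (S4) holds uniformly in $n$.

\begin{definition}
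The substitution $\om$ is {\em separated} if, for every tile $T$ and every non-empty open $U\seq\supp T$, the identity is isolated among the eventual symmetries of $T$ on $U$.
\end{definition}

The next lemma is our version of the passage to minimal components in \cite{CS}.

\begin{lemma}\label{lem-reduce}
If $\om$ is not separated, then there is a primitive substitution $\om_0$ which is not separated and satisfies $X_{\om_0}\seq X_\om$.
\end{lemma}

\begin{proof}
Choose $p$ so that every irreducible diagonal block of $M^p$ is primitive or zero \cite[4.5]{LM}. By (S1), $\om$ and $\om^p$ have the same eventual symmetries. Suppose that $T$ and $U$ violate the definition. Some $\om^{pk}(T)$ has a tile $S$ inside $\varphi^{pk}U$. Passing to a descendant of $S$, we may assume that its type lies in an irreducible class which is closed under $\om^p$. The restriction $\om_0$ of $\om^p$ to this class is primitive, and its legal patches are legal for $\om$. By (S1) and (S2), the eventual symmetries of $S$ accumulate at the identity.
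\end{proof}

\subsection{The directions of small symmetries.}
We regard $G$ as a group of $(d+1)\times(d+1)$ matrices, with Lie algebra $\mathfrak g$. Define
\begin{align*}
V(P,U)&=\bigcap_{\delta>0}\Span\{v\in\R^d:\ |v|<\delta,\ v\mbox{ is an eventual period of $P$ on $U$}\},\\
W(P,U)&=\bigcap_{\delta>0}\Span\{\xi\in\mathfrak g:\ \|\xi\|<\delta,\ e^\xi\mbox{ is an eventual symmetry of $P$ on $U$}\}.
\end{align*}
In both cases the span does not depend on $\delta$, once $\delta$ is small. (A similar span of short vectors is used, for a different purpose, in \cite{KS}.) When $G=\R^d$, the two spaces coincide.

\begin{lemma}\label{lem-V}
Let $\om$ be primitive and $P$ legal. Then $V(P,U)=V(P)$ and $W(P,U)=W(P)$ do not depend on $U$, and their dimensions do not depend on $P$. For $T\in P$ we have $V(T)=V(P)$ and $W(T)=W(P)$. The substitution is separated if and only if $W(P)=\{0\}$.
\end{lemma}

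\begin{proof}
Let $P'$ be another legal patch, and let $U'\seq\supp P'$ be open and non-empty. Take $k$ and $g$ from Lemma~\ref{lem-prim}(i), and let $h$ be the linear part of $g$. By (S1) and (S2),
$$
\varphi^kV(P,U)=V(\om^k(P),\varphi^kU)\seq V(gP',gU')=hV(P',U').
$$
Exchanging the two patches, we see that $\dim V(P,U)=\dim V(P',U')$. Since $V(P,U)\supseteq V(P,P^\circ)$, these two spaces are equal. Taking $U=T^\circ$ gives $V(T)=V(P)$. The proof for $W$ is the same, with $\varphi^k$ and $g$ acting by conjugation. Finally, $W(T,U)=\{0\}$ says precisely that the identity is isolated among the eventual symmetries of $T$ on $U$.
\end{proof}

To add periods we use the Steinitz lemma, in the following form \cite{GS}: vectors in $\R^d$ of norm at most one, with zero sum, can be ordered so that all partial sums have norm at most $d$.

\begin{lemma}\label{lem-add}
Suppose that $B_{2r}(x)\seq\supp P$. Let $\Lambda$ be a group generated by $n$-periods of $P$ on $B_{2r}(x)$, of length at most $r/(2d)$. Then every element of $\Lambda$ is an $n$-period of $P$ on $B_r(x)$, and $\Lambda$ is discrete.
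\end{lemma}

\begin{proof}
Let $v=u_1+\cdots+u_m$, where each $u_i$ is a generator or its negative. Applying the Steinitz lemma to the vectors $u_i-v/m$, we can order the $u_i$ so that all partial sums are within distance $r$ of the segment $[0,v]$. If $z,z+v\in B_r(x)$, then all the points $z+u_1+\cdots+u_j$ lie in $B_{2r}(x)$. The first claim now follows from (S3), and the second from (S4).
\end{proof}

\begin{corollary}\label{cor-fine}
Let $\om$ be primitive, $P$ legal, and $\ep>0$. There exist $n$ and a lattice in $V(P)$, with a basis of vectors shorter than $\ep$, all of whose elements are $n$-periods of $P$.
\end{corollary}

\begin{proof}
Choose $r$ with $\supp P\subset B_r(0)$, and a legal patch $P'\supseteq P$ covering $B_{2r}(0)$. The space $V(P)=V(P')$ has a basis consisting of arbitrarily short eventual periods of $P'$ on $B_{2r}(0)$. By (S1), they are $n$-periods for a common $n$. Apply Lemma~\ref{lem-add}.
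\end{proof}

\section{Recognizability}

In this section $G$ is arbitrary and $\om$ need not be primitive.

\begin{theorem}\label{th-recog}
Suppose that $\om$ is separated. Then there is $N$ such that, for every tile $T$, every packing $\Sk$ and every $n\ge0$,
\begin{equation}\label{eq-stab}
\om^n(T)\seq\om^n(\Sk)\ \Longrightarrow\ \om^N(T)\seq\om^N(\Sk).
\end{equation}
Moreover, property {\rm (iii)} of Theorem A holds.
\end{theorem}

Following \cite{HRS,CS}, let $\Pk_n(T)$ be the set of patches $Q$ such that $\om^n(T)\seq\om^n(Q)$ and every tile of $Q$ overlaps $T$. We do not require $Q$ to be legal. Clearly $\Pk_n(T)\seq\Pk_{n+1}(T)$. Let $\Pk(T)=\bigcup_n\Pk_n(T)$.

We say that tiles $T$ and $S$ {\em match} if, for some $n$ and hence for all larger $n$, we have $T^{(n)}(x)=S^{(n)}(x)$ for generic $x\in T^\circ\cap S^\circ$. Every tile of a patch in $\Pk(T)$ matches $T$.

\begin{lemma}\label{lem-match}
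Let $\om$ be separated, and let $T,S$ be overlapping tiles. If $g_k\to\id$ and each $g_kS$ matches $T$, then $g_k=\id$ for large $k$.
\end{lemma}

\begin{proof}
Let $U$ be a ball whose closure lies in $T^\circ\cap S^\circ$. Take $k,l$ so large that $g_kU$ and $g_lU$ lie in $T^\circ$, and put $g=g_l^{-1}g_k$. For large $n$ and generic $x\in U\cap g^{-1}U$,
$$
g_kS^{(n)}(x)=T^{(n)}(g_kx)=T^{(n)}(g_lgx)=g_lS^{(n)}(gx).
$$
Thus $g$ is an eventual symmetry of $S$ on $U$. Since $\om$ is separated, $g_k=g_l$ for all large $k,l$. This common value is the limit of the sequence.
\end{proof}

\begin{lemma}\label{lem-finite}
If $\om$ is separated, then $\Pk(T)$ is finite for every tile $T$.
\end{lemma}

\begin{proof}
Suppose that $Q_1,Q_2,\ldots$ are distinct elements of $\Pk(T)$. Their cardinalities are bounded. After passing to a subsequence we have
$$
Q_k=\{g_{k,1}S_1,\ldots,g_{k,m}S_m\},\ \ \mbox{where } g_{k,i}\to\id\ \mbox{ as } k\to\infty.
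$$
Each $Q_k$ covers $T$, hence so do the tiles $S_1,\ldots,S_m$. Let $Q$ consist of those $S_i$ which overlap $T$. The others do not meet $T^\circ$, so $Q$ covers $T^\circ$. By Lemma~\ref{lem-match}, $Q\seq Q_k$ for large $k$. Any tile of $Q_k$ overlaps $T$, so it overlaps a tile of $Q$, and must then be equal to that tile. Thus $Q_k=Q$ for all large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-recog}]
By Lemma~\ref{lem-finite}, there is $N$ such that $\Pk(T)=\Pk_N(T)$ for every prototile, and hence for every tile. If $\om^n(T)\seq\om^n(\Sk)$, then the tiles of $\Sk$ which overlap $T$ form a patch in $\Pk_n(T)\seq\Pk_N(T)$. This proves (\ref{eq-stab}).

Let $R>\|\varphi\|^{N+1}\gamma$, and let $\Tk,\Sk$ be as in (iii). By Lemma~\ref{lem-onto} we can write $\Tk=\om^N(\Tk')$ and $\Sk=\om^N(\Sk')$. Suppose that $C\in\Tk$ contains $0$. Then $C\in\om^N(T)$ for a tile $T\in\Tk'$ containing $0$. The patch $\om^{N+1}(T)\seq\om(\Tk)$ lies in $B_R(0)$, so it is contained in $\om(\Sk)=\om^{N+1}(\Sk')$. By (\ref{eq-stab}), $C\in\om^N(T)\seq\Sk$. The same holds with $\Tk$ and $\Sk$ exchanged.
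\end{proof}

\section{From local to global periods}

\begin{theorem}\label{th-period}
Let $G=\R^d$. If $\om$ is not separated, then $X_\om$ contains a periodic tiling.
\end{theorem}

By Lemma~\ref{lem-reduce}, it is enough to treat primitive substitutions. {\bf In the lemmas of this section, $G=\R^d$, and $\om$ is primitive and not separated.} Translates of all the prototiles occur in a single legal patch. So by Lemma~\ref{lem-V}, the space $V=V(P)$ is non-zero and is the same for all legal $P$. By (S2), $\varphi V=V$. Let $s=\dim V$, and let $\pi$ be the orthogonal projection onto $V^\perp$.

\begin{definition}
A pair of tiles $(T,S)$, possibly equal, is {\em linked} if $\{T,S\}$ is a legal patch and $\pi(T^\circ)\cap\pi(S^\circ)\ne\es$. A linked pair is {\em close} if the distance between the two supports is at most one. Pairs $(T,S)$ and $(T+t,S+t')$ are {\em equivalent} if $t-t'\in V$.
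\end{definition}

\noindent{\em Scheme of the proof.} To check that a short vector of $V$ is an $n$-period of a legal patch, we only have to examine its close linked pairs. If there are finitely many such pairs up to translation, then a single $n$ serves for all legal patches, and we obtain a period. We prove finiteness first up to equivalence (Lemma~\ref{lem-modV}), and then up to translation (Lemma~\ref{lem-flc}). We begin with the arithmetic of short periods.

\begin{lemma}\label{lem-lattice}
There is a lattice $L$ in $V$, with $\varphi L\seq L$, whose rational span $V_\Q$ has the following property. For every legal $P$ and every non-empty open $U\seq\supp P$, all sufficiently short eventual periods of $P$ on $U$ belong to $V_\Q$.
\end{lemma}

\begin{proof}
For small $\delta$, the eventual periods of $P$ on $U$ of length less than $\delta$ lie in $V$ and span it over $\R$. By (S1) and Lemma~\ref{lem-add}, any finitely many of them generate a discrete group. So their span over $\Q$ has dimension exactly $s$, and it does not depend on the small number $\delta$. This span can only increase when $U$ shrinks; hence it does not depend on $U$ either. As in the case of $V$, it follows that the span is the same for all legal $P$. Call it $V_\Q$. By (S2), $\varphi V_\Q=V_\Q$. Every finitely generated subgroup of $V_\Q$ is discrete.

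It remains to find $L$. Fix a prototile $A$ and a ball $B=B_{2r}(x)\seq\supp A$. Choose $\delta\le r/(2d)$ so that the eventual periods of $A$ on $B$, of length at most $\delta$, lie in $V_\Q$. Let $\Lambda_n\subset V_\Q$ be the group generated by the $n$-periods of $A$ on $B$ of length at most $\delta$. It is discrete by Lemma~\ref{lem-add}. Choose $c\ge1$ such that $\om^c(A)$ contains a translate of $A$ inside $\varphi^cB_r(x)$, and put $\ep=\delta\|\varphi\|^{-c}$.

Fix $n$ so large that $\Lambda_n$ contains a basis $v_1,\ldots,v_s$ of $V$ with $\sum_i|v_i|\le\ep$. Reducing modulo the $v_i$, we see that $\Lambda_n$ is generated by its elements of length at most $\ep$. Let $v$ be such an element. By Lemma~\ref{lem-add}, it is an $n$-period, hence an $(n+c)$-period, of $A$ on $B_r(x)$. By (S1), (S2) and the choice of $c$, the vector $\varphi^cv$ is an $n$-period of $A$ on $B$. Its length is at most $\delta$, so $\varphi^cv\in\Lambda_n$. Thus $\varphi^c\Lambda_n\seq\Lambda_n$, and we can take
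$$
L=\Lambda_n+\varphi\Lambda_n+\cdots+\varphi^{c-1}\Lambda_n.
$$
\end{proof}

\begin{lemma}\label{lem-slide}
Let $T,S$ be tiles with $\pi(T^\circ)\cap\pi(S^\circ)\ne\es$. There is $\delta>0$ such that, whenever $\{T,S+u\}$ and $\{T,S+u'\}$ are legal and $|\pi u|,|\pi u'|<\delta$, we have $u-u'\in V_\Q$.
\end{lemma}

\begin{proof}
Choose balls $B_{2r}(x)\seq T^\circ$ and $B_r(y)\seq S^\circ$ with $\pi x=\pi y$. Choose $\delta\le r/2$ so that the eventual periods of $S$ on $B_r(y)$, of length less than $4\delta$, lie in $V_\Q$.

The vector $y+u-x$ is within distance $\delta$ of $V$. By Corollary~\ref{cor-fine} and Lemma~\ref{lem-lattice}, the legal patch $\{T,S+u\}$ has an eventual period $w\in V_\Q$ such that
$$
e:=y+u-x-w\quad\mbox{satisfies}\quad|e|<2\delta.
$$
If $|z|<r$, then $y+u+z$ is in the interior of $S+u$, and $y+u+z-w=x+z+e$ is in the interior of $T$. Therefore, for large $n$ and generic $z\in B_r(0)$,
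$$
S^{(n)}(y+z)+u=T^{(n)}(x+z+e)+w.
$$
Define $w'$ and $e'$ from $u'$ in the same way. For large $n$ and generic $z'\in B_r(0)$,
$$
S^{(n)}(y+z')+u'=T^{(n)}(x+z'+e')+w'.
$$
Take $z'=z+e-e'$. Since $(u-w)-(u'-w')=e-e'$, the two identities give
$$
S^{(n)}(y+z+e-e')=S^{(n)}(y+z)+e-e'.
$$
So $e-e'$ is an eventual period of $S$ on $B_r(y)$, of length less than $4\delta$. It lies in $V_\Q$, and hence so does $u-u'=(e-e')+w-w'$.
\end{proof}

The number $\delta$ depends on the size of $\pi(T^\circ)\cap\pi(S^\circ)$. So Lemma~\ref{lem-slide} does not by itself exclude a sequence of linked pairs whose projections overlap less and less. We exclude it by showing that the thin tube over such an overlap would have to be filled twice.

\begin{lemma}\label{lem-modV}
The close linked pairs fall into finitely many equivalence classes.
\end{lemma}

\begin{proof}
This is obvious if $V=\R^d$, so let $V\ne\R^d$. If the claim fails, there are a tile $T$ and pairwise inequivalent close linked pairs $(T,S_k)$. By Lemma~\ref{lem-prim}(ii), there are legal patches $P_k\supseteq\{T,S_k\}$ covering $B_k(0)$. Passing to a subsequence, we may assume that $P_k$ converges to a tiling $\Tk\ni T$, and that $S_k\to S\in\Tk$. Here $S\ne T$, since otherwise $S_k=T$ for large $k$.

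For each $C\in\Tk$ there are vectors $u_k(C)\to0$ such that $C+u_k(C)\in P_k$ for large $k$. We take $u_k(T)=0$ and $S+u_k(S)=S_k$. The vectors $t_k=\pi u_k(S)$ are pairwise distinct, so $t_k\ne0$ for large $k$.

Suppose that $C,C'\in\Tk$ and that the projections of their interiors intersect. The patch $\{C,\,C'+u_k(C')-u_k(C)\}$ is legal for large $k$. By Lemma~\ref{lem-slide}, the sequence $\pi(u_k(C')-u_k(C))$ is eventually constant. It tends to zero, so
\begin{equation}\label{eq-together}
\pi u_k(C')=\pi u_k(C)\ \ \mbox{for large } k.
\end{equation}

Let $D$ be the open unit ball of $V$. Let $\Ck_T$ and $\Ck_S$ be the finite sets of tiles of $\Tk$ which meet the open sets $\pi(T^\circ)+D$ and $\pi(S^\circ)+D$, respectively. Choose $\ep>0$ with $(1+\ep)^s<2$. In view of (\ref{eq-together}), we can fix $k$ so large that:
\begin{itemize}
\item $\pi u_k(C)=0$ for $C\in\Ck_T$, and $\pi u_k(C)=t_k\ne0$ for $C\in\Ck_S$;
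\item $|u_k(C)|<\ep$ for $C\in\Ck_T\cup\Ck_S$, and the corresponding tiles $C+u_k(C)$ are distinct members of $P_k$.
\end{itemize}
In particular, $\Ck_T$ and $\Ck_S$ are disjoint.

Since $(T,S_k)$ is linked, $Y=\pi(T^\circ)\cap(\pi(S^\circ)+t_k)$ is a non-empty open subset of $V^\perp$. The tiles of $\Ck_T$ cover $Y+D$, and those of $\Ck_S$ cover $(Y-t_k)+D$. For each tile $C$ in either family, take the part of $C$ lying in the corresponding set, and translate it by $u_k(C)$. The translated parts have total volume at least $2\vol(Y+D)$, and they all lie in $Y+(1+\ep)D$. They belong to distinct tiles of $P_k$, so by Lemma~\ref{lem-prim}(iii) they are disjoint up to null sets. Hence
$$
2\vol(Y+D)\le\vol(Y+(1+\ep)D)=(1+\ep)^s\vol(Y+D),
$$
contrary to the choice of $\ep$.
\end{proof}

\begin{lemma}\label{lem-flc}
There are finitely many close linked pairs up to translation.
\end{lemma}

\begin{proof}
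Choose close linked pairs $(T_i,S_i)$, $i\le m$, one from each equivalence class, so that the list includes $(A,A)$ for every prototile $A$. A linked pair which is equivalent to one on the list, whether close or not, has a unique expression
$$
(T,S)=(T_i+t,\ S_i+t+o),\qquad t\in\R^d,\ \ o\in V.
$$
We call $o=o(T,S)$ its {\em offset}. Lemma~\ref{lem-slide}, applied to $T_i,S_i$ with $u=o$ and $u'=0$, shows that $o\in V_\Q$.

Consider the linked pairs in the finite set $\bigcup_i\om(T_i)\times\om(S_i)$ whose offset is defined. There is an integer $q\ge1$ such that all their offsets lie in the lattice $\Gamma=q^{-1}L$. Note that $\varphi\Gamma\seq\Gamma$.

We claim that $o(T,S)\in\Gamma$ for every close linked pair. We have $T,S\in\om^k(C)$ for some tile $C$, and we use induction on $k$. If $k=0$, then $T=S$ and the offset is zero. Let $k\ge1$, and let $T^*,S^*\in\om^{k-1}(C)$ be such that $T\in\om(T^*)$ and $S\in\om(S^*)$. The pair $(T^*,S^*)$ is linked because $\varphi V=V$, and it is close by (\ref{eq-exp}). By induction, $(T^*,S^*)=(T_i+t,\,S_i+t+o)$ with $o\in\Gamma$. Therefore,
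$$
(T,S)=(T'+\varphi t,\ S'+\varphi t+\varphi o)\ \ \mbox{for some } T'\in\om(T_i),\ S'\in\om(S_i).
$$
The set $\{T',S'\}$ is a legal patch, because $\{T_i,S_i\}$ is. Since $\varphi o\in V$, the pair $(T',S')$ is linked and equivalent to $(T,S)$. Thus
$$
o(T,S)=o(T',S')+\varphi o\in\Gamma,
$$
as claimed. The offsets of close linked pairs are bounded and $\Gamma$ is discrete, so there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-period}]
We may assume that $\om$ is primitive. By Lemmas~\ref{lem-flc} and \ref{lem-prim}(i), there is a legal patch $P$ which contains a translate of every close linked pair. By Corollary~\ref{cor-fine}, there exist $n$ and an $n$-period $v\in V$ of $P$ with $0<|v|\le1$.

We check that $v$ is an $n$-period of every legal patch $Q$. For generic $x\in Q^\circ\cap(Q^\circ-v)$, there are $T,S\in Q$ with $x\in T^\circ$ and $x+v\in S^\circ$. The pair $(T,S)$ is linked and close, so $\{T,S\}+t\seq P$ for some $t$. Hence
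$$
Q^{(n)}(x+v)=P^{(n)}(x+t+v)-t=P^{(n)}(x+t)+v-t=Q^{(n)}(x)+v.
$$

Now take legal patches $Q_k$ covering $B_k(0)$. Along a subsequence, $\om^n(Q_k)$ converges to a tiling $\Tk\in X_\om$. By (S2), $w=\varphi^nv$ is a $0$-period of each $\om^n(Q_k)$. If $C\in\Tk$ is the limit of tiles $C_k\in\om^n(Q_k)$, then $C_k+w\in\om^n(Q_k)$ for large $k$, so $C+w\in\Tk$. Thus $\Tk+w=\Tk$, and $w\ne0$.
\end{proof}

\noindent{\em Proof of Theorem A.} A non-periodic substitution is separated by Theorem~\ref{th-period}, so it satisfies (iii) by Theorem~\ref{th-recog}. The other implications are in Lemma~\ref{lem-onto}. \qed

\section{Substitutions with rotations}

We return to an arbitrary group $G$. The first task is to show that if there are small symmetries, then there are small translations among them. We adapt the commutator argument from the proof of Bieberbach's theorem, see e.g.\ \cite{Buser}. Taking a commutator shrinks the set on which a symmetry is valid, and we use the substitution to restore it.

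\begin{lemma}\label{lem-bieb}
If $\om$ is primitive and not separated, then $V(T)\ne\{0\}$ for every tile $T$.
\end{lemma}

\begin{proof}
For a legal patch $P$, let $Z(P)$ be the space of those $\xi\in W(P)$ which commute with all of $W(P)$.

\medskip

\noindent\underline{\em Step 1.} We show that $Z(T)$ consists of infinitesimal translations. View $\xi\in\mathfrak g$ as a vector field $\xi(x)=K_\xi x+t_\xi$, with $K_\xi$ skew-symmetric. Let $S$ be a tile. If $\xi,\xi'\in Z(S)$ and $K_\xi=K_{\xi'}$, then $[\xi,\xi']=0$ gives $K_\xi(t_\xi-t_{\xi'})=0$. So for $\xi\in Z(S)$, the vector $K_\xi\,\xi(x)$ depends only on $K_\xi$ and $x$. Using a linear section of the map $\xi\mapsto K_\xi$ on $Z(S)$, we obtain a constant $\kappa$ such that
\begin{equation}\label{eq-axis}
|K_\xi\,\xi(x)|\le\kappa\|K_\xi\|^2\ \ \mbox{for } \xi\in Z(S),\ x\in\supp S.
\end{equation}
This inequality is preserved when $S$ is moved by $G$, so one constant serves for all tiles.

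Let $P\ni T$ be a legal patch covering a closed ball of radius $\rho>\kappa$, and let $\xi\in Z(T)$. By Lemma~\ref{lem-V}, $Z(S)=Z(T)$ for all $S\in P$. Applying (\ref{eq-axis}) at antipodal points of the ball gives $2\rho\|K_\xi^2\|\le2\kappa\|K_\xi\|^2$. A skew-symmetric matrix satisfies $\|K_\xi^2\|=\|K_\xi\|^2$, so $K_\xi=0$.

\medskip

\noindent\underline{\em Step 2.} Write $|g|=\|g-\id\|$, and fix a ball $B=B_{2r}(x)\seq\supp T$. Let $\mu_n$ be the infimum of $|g|$ over the $n$-symmetries $g\ne\id$ of $T$ on $B$. Then $\mu_n>0$ by (S4), and $\mu_n\to0$ because $W(T)\ne\{0\}$. For large $n$, choose such a symmetry $b_n$ with $|b_n|<2\mu_n$.

By Lemma~\ref{lem-prim}(i), there are $c$ and $f\in G$ such that $fT\in\om^c(T)$ and $\supp fT\seq\varphi^cB_r(x)$. Put $\psi=f^{-1}\varphi^c$. By (S1) and (S2), if $g$ is an $n$-symmetry of $T$ on $B_r(x)$, then $\psi g\psi^{-1}$ is an $n$-symmetry of $T$ on $B$.

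Let $\ep>0$ be small, let $n$ be so large that $|b_n|<\ep$, and let $a$ be an $n$-symmetry of $T$ on $B$ with $|a|<\ep$. By (S3), the commutator $g=ab_na^{-1}b_n^{-1}$ is an $n$-symmetry on $B_r(x)$. Since $g-\id=(ab_n-b_na)a^{-1}b_n^{-1}$, we have $|g|\le3|a||b_n|$. Thus
$$
|\psi g\psi^{-1}|\le6\,\|\psi\|\,\|\psi^{-1}\|\,\ep\mu_n<\mu_n,
$$
provided $\ep$ is small enough, independently of $n$. By the definition of $\mu_n$, we get $g=\id$.

The space $W(T)$ is spanned by the logarithms of finitely many eventual symmetries $a_i$ on $B$ with $|a_i|<\ep$. For large $n$ they are all $n$-symmetries, so they commute with $b_n$, and their logarithms commute with $\log b_n$. Also $\log b_n\in W(T)$ for large $n$, since $b_n\to\id$. Hence $\log b_n\in Z(T)$, and $b_n$ is a translation by Step 1. So $T$ has arbitrarily short non-zero eventual periods on $B$.
\end{proof}

\begin{lemma}\label{lem-orient}
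Let $\om$ be primitive and not separated, and let $A$ be a prototile. Suppose that $V(A)=\R^d$ or $d=2$. Then $A$ has finitely many relative orientations, and $X_\om$ contains a periodic tiling.
\end{lemma}

\begin{proof}
Choose $p\ge1$ and $g\in G$ with $gA\in\om^p(A)$, and let $h$ be the linear part of $g$. Then $T\mapsto h^{-1}\om^p(T)$ is a primitive substitution with expansion $h^{-1}\varphi^p$, which satisfies (\ref{eq-exp}). Its $n$-th power and the $n$-th power of its expansion are obtained from $\om^{pn}$ and $\varphi^{pn}$ by applying one and the same element of $H$. So it has the same eventual symmetries as $\om$ and, by Lemma~\ref{lem-prim}(i), the same legal patches. We may therefore assume that $\om(A)$ contains a translate $A+t$ of $A$.

Let $\mathcal O_n$ be the set of translation classes of tiles in $\om^n(A)$. These finite sets increase with $n$, and $\mathcal O_{n+1}$ is obtained by applying $\om$ to $\mathcal O_n$. We claim that $\mathcal O=\bigcup_n\mathcal O_n$ is finite.

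Suppose that $V(A)=\R^d$. By Corollary~\ref{cor-fine}, for some $n$ the patch $\om(A)$ has a lattice of $n$-periods, all of whose cosets in $\R^d$ meet the interior of $A+t$. So every cell of $\om(A)^{(n)}$ is a translate of a cell of $(A+t)^{(n)}$. This means that $\mathcal O_{n+1}=\mathcal O_n$, and hence $\mathcal O=\mathcal O_n$.

Otherwise $d=2$, and $V(A)$ is a line by Lemma~\ref{lem-bieb}. By Lemma~\ref{lem-V}, every tile $T\in\om^n(A)$ satisfies $V(T)=V(A)$. For each $j$, only four elements of $O(2)$ take the line $V(A_j)$ to $V(A)$. So $\mathcal O$ is finite in this case too.

Every legal patch has a copy in some $\om^n(A)$, so there are finitely many relative orientations. Further, the restriction of $\om$ to the tiles whose classes lie in $\mathcal O$ is a substitution with finitely many prototiles up to translation. It is not separated, because $V(A)\ne\{0\}$. Its tiling space lies in $X_\om$, and contains a periodic tiling by Theorem~\ref{th-period}.
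\end{proof}

\noindent{\em Proof of Theorem B.} By Lemma~\ref{lem-onto} and Theorem~\ref{th-recog}, it suffices to find a periodic tiling when $\om$ is not separated. In case (a) we apply Lemma~\ref{lem-reduce} and then Lemma~\ref{lem-orient}.

In case (b), let $A$ be the given prototile. If $\{A,gA\}$ is legal and $h$ is the linear part of $g$, then $hV(A)=V(gA)=V(A)$ by Lemma~\ref{lem-V}. Since $V(A)\ne\{0\}$ by Lemma~\ref{lem-bieb}, the hypothesis gives $V(A)=\R^d$, and Lemma~\ref{lem-orient} applies. The last assertion of the theorem is proved in Example~\ref{ex-twist}. \qed

\medskip

In many cases non-periodicity does not have to be checked at all.

\begin{corollary}
A primitive substitution is recognizable in each of the following cases:
\begin{enumerate}
\item[(a)] $G=\R^d$, and no monic integer polynomial of positive degree divides the characteristic polynomial of $\varphi$ (for instance, $\varphi$ is multiplication by a non-integer);
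\item[(b)] $d=2$, and some prototile has infinitely many relative orientations.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th-recog} it is enough to see that $\om$ is separated. If it is not, then in case (a) the characteristic polynomial of $\varphi|_V$ has integer coefficients, by Lemma~\ref{lem-lattice}. In case (b) we contradict Lemma~\ref{lem-orient}.
\end{proof}

\section{Examples and concluding remarks}

In both examples the tile is a self-similar set $F\subset\R^d$, made of $m^d$ copies of itself with ratio $1/m$. If such a set has non-empty interior, then it is the closure of its interior, since small copies of it occur near each of its points. Comparing volumes shows that the $m^d$ copies have disjoint interiors. So we obtain a tile substitution.

\begin{example}[Twisted layers]\label{ex-twist}
The idea of stacking periodic layers, rotated against each other, comes from the Schmitt--Conway--Danzer tilings, see \cite{BF}. Write $\R^3=\C\times\R$. Let $H$ be the group of rotations about the vertical axis, identified with the unit circle, and let $\varphi$ be multiplication by $10$. Put
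$$
\zeta=\frac{2+i}{2-i}=\frac{3+4i}{5}.
$$
This is not a root of unity, and $5\Z[i]\subset\zeta\Z[i]$. For an integer $k\ge0$, let $e(k)$ be the number of decimal digits of $k$ equal to $1$. For $j=0,\ldots,9$, let $D_j$ be the set of points of $\zeta^{e(j)}\Z[i]$ in the square $[-5,5)+i[-5,5)$. It is a complete system of $100$ residues modulo $10\Z[i]$. Define the compact set $F$ by
\begin{equation}\label{eq-twist}
10F=\bigcup_{j=0}^9\ \bigcup_{\delta\in D_j}\bigl(\zeta^{e(j)}F+(\delta,j)\bigr).
\end{equation}
Since $5\sqrt2/9<0.8$, we have $F\subset\{|z|<0.8\}\times[0,1]$. The contraction on compact sets associated with (\ref{eq-twist}) preserves the property $K+\Z[i]=\C\times[0,1]$, so $F$ has this property. It follows that $F\supseteq\{|z|<0.2\}\times[0,1]$. Thus (\ref{eq-twist}) defines a substitution $\om$ with one prototile, also denoted by $F$; we take $\Sigma_1$ trivial.

The {\em layer} $\Lk=\{F+(\delta,0):\ \delta\in\Z[i]\}$ is a packing, because those of its tiles which meet $F$ belong to $\om(F)$. By induction,
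\begin{equation}\label{eq-layers}
\om^n(F)\subset\om^n(\Lk)=\bigcup_{0\le k<10^n}\bigl(\zeta^{e(k)}\Lk+(0,k)\bigr),
\end{equation}
and $\om^n(F)$ covers the cylinder $\{|z|<0.2\cdot10^n\}\times[0,10^n]$.

{\em The substitution is non-periodic.} Let $(w,s)$, with $s\ge0$, be a period of a tiling in $X_\om$. By Lemma~\ref{lem-onto}, this tiling contains a copy of every $\om^n(F)$. So $\om^n(F)$ has a $0$-period $(w_n,s)$ with $|w_n|=|w|$. Apply it to the tiles on the axis of the cylinder, with $n$ large. By (\ref{eq-layers}), $s$ is an integer, and $e(k+s)=e(k)$ for all $k\ge0$. Since $e$ is unbounded, $s=0$. Looking at the layers with $e(k)=0$ and $e(k)=n$, we then get
$$
w_n\in\Z[i]\cap\zeta^n\Z[i]=(2+i)^n\Z[i]\ \ \mbox{for all large } n.
$$
Hence $w=0$.

{\em The substitution is not one-to-one.} Let $k_n=5(10^n-1)/9$. Since $F+(0,5)\in\om(F)$, the patches $\om^n(F)-(0,k_n)$ increase to a tiling $\Tk\in X_\om$. Both $\Tk$ and $\om(\Tk)$ are unions of layers $\zeta^j\Lk+(0,k)$, where $j\ge0$ depends on $k$. Put $v_m=(5^m/2,0)$. For $m\ge j$ we have
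$$
5^m\in\zeta^j\Z[i],\qquad 5^{m+1}/2-5^m/2\in\zeta^j\Z[i],\qquad 5^m/2\notin\zeta^j\Z[i].
$$
So each layer of $\Tk+v_m$ is eventually independent of $m$, and differs from the corresponding layer of $\Tk$. Thus $\Tk+v_m\to\Tk'$, where $\Tk'\in X_\om$ and $\Tk'\ne\Tk$. On the other hand,
$$
\om(\Tk')=\lim_{m\to\infty}\bigl(\om(\Tk)+(5^{m+1},0)\bigr)=\om(\Tk).
$$
\end{example}

\begin{example}[A non-periodic tiling with several preimages]\label{ex-slide}
We add colors to a sliding tile of the kind introduced by Kenyon \cite{Kenyon}. Let $G=\R^2$, and let $\varphi$ be multiplication by $3$. Choose $a\in(0,1)$ such that the sequence $3^ma/2$ is dense modulo $1$; almost every $a$ will do. Put $a_0=a_1=0$ and $a_2=a$, and define $F$ by
$$
3F=\bigcup_{i,j\in\{0,1,2\}}\bigl(F+(i+a_j,\,j)\bigr).
$$
Then $[a/2,1]\times[0,1]\seq F\seq[0,1+a/2]\times[0,1]$. There are two prototiles with support $F$, one white and one black. A white tile is replaced by nine white tiles. In the image of a black tile, the four tiles with $i,j\in\{0,2\}$ are black and the others are white.

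The $n$-th image of the black prototile consists of the tiles $F+(i+\sigma(k),k)$, with $0\le i,k<3^n$. Here $\sigma(k)$ is the sum of $a3^p$ over the positions $p$ at which $k$ has the ternary digit $2$. Such a tile is black if and only if neither $i$ nor $k$ has a ternary digit $1$.

Take $n=m+1$, and translate the patch so that the tile with $i=k=2\cdot3^m$ becomes $F$. The resulting patches cover larger and larger balls about the origin. Their parts in the upper half-plane converge to the packing
$$
\Uk=\{F+(i+\sigma(k),k):\ i\in\Z,\ k\ge0\},
$$
in which a tile is black if and only if $i\ge0$ and neither $i$ nor $k$ has a digit $1$. For $1\le l\le3^m$, the row at height $-l$ is white. Its horizontal shift, modulo $1$, equals
$$
\sigma(3^m-l)-a3^m=-a(3^m+1)/2-c_l,
$$
where $c_l$ is the sum of $a3^p$ over the positions of the non-zero ternary digits of $l-1$. Let $\Dk$ be the white packing $\{F+(i-c_l,-l):\ i\in\Z,\ l\ge1\}$. By the choice of $a$,
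$$
\Tk_t:=\Uk\cup(\Dk+(t,0))\in X_\om\ \ \mbox{for every } t\in\R.
$$
The packing $\om(\Dk)$ has the period $(1,0)$. So the distinct tilings $\Tk_0$, $\Tk_{1/3}$ and $\Tk_{2/3}$ have the same image $\Uk\cup\om(\Dk)$. This image is non-periodic, since it has a lowest row with black tiles, and this row has a leftmost black tile.
\end{example}

\subsection{Concluding remarks.}
\begin{enumerate}
\item[1.] There are several ways to define the tiling space in the absence of FLC and primitivity. Our injectivity results do not depend on the choice. Indeed, (\ref{eq-stab}) holds for all packings, legal or not. So $\om$ is one-to-one on the set of all tilings of the form $\om^N(\Sk)$.

\item[2.] The finite prototile set in Theorem A cannot be replaced by a compact one. Label unit intervals by points $z$ of the unit circle, and substitute $z\mapsto(z^2,\alpha z^2)$, where $|\alpha|=1$ and $\alpha$ is not a root of unity. The tilings are labeled by the non-periodic sequences $(z\alpha^k)_{k\in\Z}$, and changing $z$ to $-z$ does not change the image.

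\item[3.] The radius $R$ is obtained by compactness. We do not know how to estimate it from the substitution rule.

\item[4.] If a primitive non-periodic substitution is not recognizable, then Lemmas~\ref{lem-bieb} and \ref{lem-orient} show that $0<\dim V(A)<d$. Must all its tilings then split into periodic layers parallel to a subspace, as in Example~\ref{ex-twist}?
\end{enumerate}

\end{document}
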